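\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FH}{(\mathcal{F}_{\Phi}H)}
\newcommand{\dx}{\,d^{\times}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[The $GL(3)\times GL(2)$ moment formula via M\"untz's formula]{The Spectral Moment Formula for $GL(3)\times GL(2)$ $L$-functions as a Case of M\"untz's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F55 (Primary) 11F72 (Secondary)}
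\keywords{Moments of $L$-functions, Rankin--Selberg $L$-functions, period integrals, Heisenberg group, M\"untz's formula}

\begin{document}

\begin{abstract}
Kwan's moment formula writes a spectral average of $GL(3)\times GL(2)$ Rankin--Selberg $L$-functions as two main terms plus a dual moment. We give a short proof by showing that it is M\"untz's summation formula for one function of one real variable. The regularity of this function follows from the decay of the $GL(3)$ cusp form, directly in the critical strip. As a result, the dual moment needs no analytic continuation and its weight needs no asymptotic analysis. The second main term is obtained from the first by a symmetry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Motohashi \cite{Mo97} found an exact identity between the fourth moment of the Riemann $\zeta$-function and the cubic moment of $GL(2)$ $L$-functions. A cubic moment, such as the one estimated by Conrey--Iwaniec \cite{CI00}, is a first moment of $GL(3)\times GL(2)$ $L$-functions whose $GL(3)$ form is an Eisenstein series. Li \cite{Li11} bounded the corresponding moment for a self-dual cusp form, and Kwan \cite{Kw24} then found the exact identity for cusp forms. Related identities are proved in \cite{HK22, KwII, KwIII, Wu23, Ya25}.

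Kwan first obtains the dual moment where its Dirichlet series converge absolutely. Most of the work in his proof goes into carrying it from there to the critical strip. This article shows that the step can be omitted.

\subsection{Main Results}

The normalizations in the following statements are fixed in Section \ref{prel}.

\begin{thm}[{cf. \cite[Theorem 1.1]{Kw24}}]\label{main}
Let
\begin{itemize}
\item $\Phi$ be a Hecke--Maass cusp form for $SL_3(\Z)$, with Langlands parameters $(\alpha_1,\alpha_2,\alpha_3)\in(i\R)^3$ and dual form $\widetilde{\Phi}$;
\item $\phi_j$ run over the even Hecke--Maass cusp forms for $SL_2(\Z)$ with first Fourier coefficient $1$, the Laplace eigenvalue of $\phi_j$ being $\frac14-\mu_j^2$;
\item $H\in\mathcal{C}_\eta$ with $\eta>40$, which means that $H$ is even, holomorphic and $O(e^{-2\pi|\mu|})$ on $|\re\mu|<2\eta$;
\item $\mathcal{F}_\Phi H$ be Kwan's transform \eqref{defF}.
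\end{itemize}
Put
\begin{align*}
\mathcal{M}_\Phi(s)&:=\sum_j H(\mu_j)\frac{\Lambda(s,\phi_j\otimes\widetilde{\Phi})}{\langle\phi_j,\phi_j\rangle}
+\int_{(0)}H(\mu)\frac{\Lambda(s+\mu,\widetilde{\Phi})\Lambda(1-s+\mu,\Phi)}{|\Lambda(1+2\mu)|^2}\,\frac{d\mu}{4\pi i},\\
\mathcal{D}_\Phi(s)&:=\frac{\pi^{-3s}}{4}\,L(2s,\Phi)\int_{(0)}\frac{H(\mu)}{|\Gamma(\mu)|^2}\prod_{i=1}^3\prod_\pm\Gamma\Big(\frac{s\pm\mu-\alpha_i}{2}\Big)\frac{d\mu}{2\pi i}.
\end{align*}
Then for $\frac14<\re s<\frac34$,
\begin{equation}\label{mainid}
\mathcal{M}_\Phi(s)=\mathcal{D}_\Phi(s)+\frac14L(2s-1,\Phi)\FH(2s-1,s)
+\frac14\int_{(1/2)}\zeta(2s-s_0)L(s_0,\Phi)\FH(s_0,s)\,\frac{ds_0}{2\pi i}.
\end{equation}
The sum and the displayed integrals converge absolutely.
\end{thm}

As in \cite{Kw24}, the value $\FH(2s-1,s)$ is understood by meromorphic continuation when $\re s\le\frac12$. The same argument gives this continuation explicitly.

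\begin{thm}[{cf. \cite[Theorem 1.2]{Kw24}}]\label{second}
For $\frac12<\re s<1$,
\[
\FH(2s-1,s)=\pi^{\frac32-3s}\prod_{i=1}^3\frac{\Gamma(s-\frac12+\frac{\alpha_i}{2})}{\Gamma(1-s-\frac{\alpha_i}{2})}
\int_{(0)}\frac{H(\mu)}{|\Gamma(\mu)|^2}\prod_{i=1}^3\prod_\pm\Gamma\Big(\frac{1-s+\alpha_i\pm\mu}{2}\Big)\frac{d\mu}{2\pi i}.
\]
The right side is meromorphic on $\re s<1$, and there the middle term on the right of \eqref{mainid} equals $\mathcal{D}_{\widetilde{\Phi}}(1-s)$.
\end{thm}

The hypotheses, the test functions and the transform are those of \cite{Kw24}, where the range is $\frac14+\frac1{200}<\re s<\frac34$. Two constants have been corrected. The arXiv text of \cite{Kw24} has $\frac12$ in place of the factor $\frac14$ in each term on the right of \eqref{mainid}, and $\pi^{1/2-s}$ in place of $\pi^{3/2-3s}$. Section \ref{notes} locates both discrepancies.

\section{Outline}

Section \ref{features} describes the method and its relation to earlier work. Section \ref{prel} states the classical results that we use and writes $\mathcal{M}_\Phi(s)$ as a period. The main step is Proposition \ref{key} in Section \ref{basic}. The resulting terms are evaluated in Section \ref{structure}, and both theorems are deduced in Section \ref{conclusion}. No result of \cite{Kw24} or its successors is assumed.

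\section{Technical Features of the Method}\label{features}

\subsection{M\"untz's Formula and the Heisenberg Group}

For a sufficiently regular even function $f$ with Mellin transform $\widetilde f$, M\"untz's formula \cite[\S2.11]{Ti86} can be written as
\begin{equation}\label{muntz}
\sum_{m\in\Z}f(m)=f(0)+\int_\R f(v)\,dv+2\int_{(c)}\zeta(w)\widetilde f(w)\,\frac{dw}{2\pi i}\qquad(0<c<1).
\end{equation}
We construct an $f$ for which the four terms of \eqref{muntz} are the four terms of \eqref{mainid}, in the same order. Here $c=2\re s-\frac12$, so the condition $0<c<1$ gives exactly the strip of Theorem \ref{main}.

The construction uses the fact that the unipotent subgroup of $GL(2)\subset GL(3)$ is the center of a Heisenberg group. Translating the period for $\mathcal{M}_\Phi(s)$ along this group gives a function on a compact nilmanifold, and the values of $f$ are Fourier coefficients of that function. They decay because the function is differentiable. The two main terms are its integrals over two circles, which the involution $g\mapsto{}^tg^{-1}$ exchanges up to conjugation.

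\subsection{Comparisons with Earlier Work}

The period, and the matrix computations behind \eqref{quasi} and \eqref{explicit}, are due to Kwan \cite[\S\S5--6]{Kw24}. He goes on to deform the additive character in the whole off-diagonal sum, analyze a kernel of $\Gamma$-factors uniformly in three variables, continue the result in five steps, and evaluate the residual term by two applications of Barnes' second lemma \cite[\S\S7--10]{Kw24}. Proposition \ref{key} replaces all of this analysis. It uses no Whittaker functions, no $\Gamma$-factors and no bounds for $L$-functions. What remains is to recognize the transform at a fixed point $(s_0,s)$. The real-variable form of the transform that arises there appears, up to normalization, in \cite{KwII}. The symmetric form of the two main terms appears in \cite{KwIII}.

Humphries--Khan \cite{HK22} prove an identity of this type at the central point with the Kuznetsov, Petersson and Voronoi formulae. Wu \cite{Wu23} treats Kwan's period adelically and obtains the analytic properties of the resulting double zeta integrals by extending the theory of Godement sections. Yang \cite{Ya25} combines a partial Fourier expansion with meromorphic continuation, and also expresses the residual terms as integrals of the automorphic data. These works allow more general weights or ground fields, which we do not consider.

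The Fourier analysis on the Heisenberg nilmanifold used here is the classical Weil--Brezin (or Zak) transform \cite{We64, Br70}. Miller--Schmid \cite{MS06} use such expansions of automorphic distributions in their proof of the $GL(3)$ Voronoi formula. The contribution of this article is to apply the expansion after the period has been integrated over the torus, at which point \eqref{muntz} gives the whole identity.

\section{Preliminary}\label{prel}

\subsection{Notations and Conventions}

We write $e(x)=e^{2\pi ix}$, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, $\Lambda(s)=\Gamma_\R(s)\zeta(s)$, $\sigma=\re s$ and $\sigma_0=\re s_0$. The Mellin transform is $\widetilde f(w)=\int_0^\infty f(v)v^w\dx v$, where $d^\times v=dv/v$. Let $E_{ij}$ be the $3\times3$ matrix units and $n_{ij}(x)=I+xE_{ij}$. Let $\Gamma_2=SL_2(\Z)$, and let $\Gamma_\infty$ be its upper triangular subgroup, which contains $-I$. Points of the upper half-plane are written $\tau=b+iy$. The inner product $\langle\cdot,\cdot\rangle$ is taken over a fundamental domain for $\Gamma_2$ with the measure $db\,dy/y^2$. Implied constants may depend on $\Phi$ and $H$.

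\subsection{Whittaker Functions \& Transforms}

The Whittaker function of $GL_2(\R)$ is $W_\mu(y)=2\sqrt y\,K_\mu(2\pi y)$. It satisfies $|W_\mu|\le W_0$ for $\mu\in i\R$. The Whittaker function of $\widetilde{\Phi}$ is given by the Vinogradov--Takhtadzhyan formula \cite[Chapter X]{Bu84}: for any $c_0,c_1>0$,
\begin{equation}\label{VT}
\begin{split}
W(y_0,y_1)&=\frac14\int_{(c_1)}\int_{(c_0)}G(z,s_1)\,y_0^{1-z}y_1^{1-s_1}\,\frac{dz}{2\pi i}\frac{ds_1}{2\pi i},\\
G(z,s_1)&:=\frac{\prod_{i=1}^3\Gamma_\R(z+\alpha_i)\Gamma_\R(s_1-\alpha_i)}{\Gamma_\R(z+s_1)}.
\end{split}
\end{equation}
By Stirling's formula, $G(z,s_1)\ll e^{-|\im z|-|\im s_1|}$ on these contours. Hence
\begin{equation}\label{Wbound}
W(y_0,y_1)\ll_{c_0,c_1}y_0^{1-c_0}y_1^{1-c_1}\qquad(c_0,c_1>0).
\end{equation}
For $\sigma>0$ and $\mu\in i\R$, the archimedean Rankin--Selberg integral converges absolutely by \eqref{Wbound}. Bump \cite{Bu88} evaluated it:
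\begin{equation}\label{bump}
\int_0^\infty\!\!\int_0^\infty W_\mu(y)W(y_0,y)\,y_0^{2s-1}y^{s-\frac32}\dx y_0\dx y=\frac14\prod_{i=1}^3\prod_\pm\Gamma_\R(s\pm\mu-\alpha_i).
\end{equation}

\begin{lem}\label{KL}
For $H\in\mathcal{C}_\eta$, put
\begin{equation}\label{defh}
h(y):=\int_{(0)}\frac{H(\mu)}{|\Gamma(\mu)|^2}\,W_\mu(y)\,\frac{d\mu}{4\pi i}.
\end{equation}
Then $h(y)\ll\min(y,y^{-1})^\eta$, and $\int_0^\infty h(y)W_\mu(y)\,dy/y^2=H(\mu)$ for $\mu\in i\R$.
\end{lem}

\begin{proof}
For $y\ge1$ the bound follows from $|W_\mu|\le W_0$. For $y\le1$, the relation $2\sin(\pi\mu)K_\mu=\pi(I_{-\mu}-I_\mu)$ gives $h(y)=\sqrt y\int_{(0)}\mu H(\mu)I_\mu(2\pi y)\frac{d\mu}{2\pi i}$. Move the contour to $\re\mu=\eta$ and use $I_\mu(2\pi y)\ll y^{\re\mu}/|\Gamma(1+\mu)|$. The second assertion is the classical Kontorovich--Lebedev inversion; see \cite[Lemma 2.10]{Mo97} or \cite{GK12}.
\end{proof}

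\begin{defi}
For $0<\sigma_0<2\sigma<8$, choose $0<\epsilon<\min(\sigma_0,2\sigma-\sigma_0)$ and set
\begin{equation}\label{defF}
\begin{split}
\FH(s_0,s):=\int_{(15)}\int_{(\epsilon)}&\widetilde h\big(s-s_1-\tfrac12\big)\,G(s_0-u,s_1)\,\frac{2\cos(\pi u/2)\Gamma(u)}{(2\pi)^u}\\
&\cdot\frac{\Gamma\big(\frac{2s-s_0-u}{2}\big)\Gamma\big(\frac{u+1-2s+s_1-s_0}{2}\big)}{\Gamma\big(\frac{1+s_1}{2}-s_0\big)}\,\frac{du}{2\pi i}\frac{ds_1}{2\pi i}.
\end{split}
\end{equation}
\end{defi}

This is the transform of \cite[\S7]{Kw24} at the angle $\pi/2$, summed over both signs; there $\epsilon=1/100$. Lemma \ref{local} shows that it converges absolutely and does not depend on $\epsilon$.

\subsection{Automorphic Forms and $L$-functions}

The facts in this subsection are standard; see \cite[Chapters 3, 5, 6, 12]{Go06}. Write $\Psi(g):=\widetilde{\Phi}(g)=\Phi({}^tg^{-1})$. This function is invariant under $GL_3(\Z)$ on the left and under $O_3(\R)\R^\times$ on the right. Integrating over upper unipotent matrices $\mathbf u=(u_{ij})$, put
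\[
\widehat\Psi_{m_1,m_2}(g):=\int_{[0,1]^3}\Psi(\mathbf ug)\,e(-m_1u_{23}-m_2u_{12})\,d\mathbf u .
\]
This vanishes if $m_1m_2=0$. Otherwise
\begin{equation}\label{coeff}
\widehat\Psi_{m_1,m_2}\big(\diag(y_0y_1,y_0,1)\big)=\frac{B(|m_1|,|m_2|)}{|m_1m_2|}\,W(|m_1|y_0,|m_2|y_1),
\end{equation}
where $B(m_1,m_2)\ll m_1m_2$ and $\Phi$ is scaled so that $B(1,1)=1$. Exchanging $\Phi$ and $\widetilde{\Phi}$ replaces $\alpha_i$ by $-\alpha_i$ and $B(m_1,m_2)$ by $B(m_2,m_1)$. For $g\in GL_2(\R)$, the Fourier--Whittaker expansion reads
\begin{equation}\label{FW}
\Psi\big(\diag(g,1)\big)=2\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_2}\ \sum_{m_1\ge1}\ \sum_{m_2\ne0}\widehat\Psi_{m_1,m_2}\big(\diag(\gamma g,1)\big).
\end{equation}
The factor $2$ collects the equal contributions of $\gamma$ and $-\gamma$.

The series $L(s,\Phi)=\sum_{k\ge1}B(k,1)k^{-s}$ converges absolutely for $\sigma>2$. It extends to an entire function, and
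\begin{equation}\label{FE}
\Lambda(s,\Phi):=L(s,\Phi)\prod_{i=1}^3\Gamma_\R(s+\alpha_i)=\Lambda(1-s,\widetilde{\Phi}).
\end{equation}

Let $\phi$ be one of the $\phi_j$, or the completed Eisenstein series $E^*_\mu(\tau)=\Lambda(1+2\mu)\sum_{\Gamma_\infty\backslash\Gamma_2}(\im\gamma\tau)^{1/2+\mu}$ continued to $\mu\in i\R$. In either case $\phi$ is real-valued and its parameter $\mu$ lies in $i\R$. Its $m$-th Fourier coefficient is $\lambda_\phi(|m|)|m|^{-1/2}W_\mu(|m|y)$ for $m\neq0$, with $\lambda_\phi(1)=1$. For large $\sigma$,
\[
\Lambda(s,\phi\otimes\widetilde{\Phi}):=\prod_{i=1}^3\prod_\pm\Gamma_\R(s\pm\mu-\alpha_i)\sum_{m_1,m_2\ge1}\frac{B(m_1,m_2)\lambda_\phi(m_2)}{(m_1^2m_2)^s}.
\]
The Euler product and \eqref{FE} give $\Lambda(s,E_\mu^*\otimes\widetilde{\Phi})=\Lambda(s+\mu,\widetilde{\Phi})\Lambda(1-s+\mu,\Phi)$.

\subsection{The Heisenberg Group}

For $x,v,b\in\R$ and $t,y>0$, put
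\[
n(x,v,b):=n_{12}(b)n_{13}(x)n_{32}(v)=\begin{pmatrix}1&b+xv&x\\0&1&0\\0&v&1\end{pmatrix},\qquad
a(t,y):=\diag\big(t\sqrt y,\ t/\sqrt y,\ 1\big).
\]
The matrices $n(x,v,b)$ form a group $N$, with
\begin{equation}\label{law}
n(x,v,b)\,n(x',v',b')=n(x+x',\,v+v',\,b+b'-x'v).
\end{equation}
Let $J=E_{21}-E_{12}+E_{33}$, and let $\iota$ be the automorphism $g\mapsto J\,{}^tg^{-1}J^{-1}$. It preserves $N$. Since $J$ is integral and orthogonal, $\Psi=\Phi\circ\iota$. Direct multiplication gives
\begin{equation}\label{inv}
\iota\big(n(0,v,b)\big)=n(v,0,b),\qquad \iota\big(a(t,y)\big)=a(t^{-1},y).
\end{equation}

\begin{lem}\label{decay}
Let $R$ be a left-invariant differential operator on $GL_3(\R)$ and let $A\ge0$. Uniformly in $n\in N$ and $t,y>0$,
\[
(R\Psi)\big(n\,a(t,y)\big)\ll_{R,A}(t+t^{-1})^{-A}\,y^{-3A/2}.
\]
\end{lem}

\begin{proof}
Let $\ell(g)$ be the length of a shortest non-zero vector of $\Z^3g$. Consider the Siegel set of $g\in\mathbf u\diag(y_0y_1,y_0,1)O_3(\R)$ with $|u_{ij}|\le\frac12$ and $y_0,y_1\ge\sqrt3/2$. There $\ell(g)\ge\frac34$ and $|\det g|=y_0^2y_1$. Cusp forms and their derivatives are rapidly decreasing \cite[\S I.2]{MW95}, that is, $(R\Psi)(g)\ll(y_0^2y_1)^{-A}$ on this set. Hence
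\[
(R\Psi)(g)\ll\big(\ell(g)^3/|\det g|\big)^A .
\]
Both sides are invariant under $SL_3(\Z)$ on the left and under the center, so this holds for all $g$.

The matrix $n\,a(t,y)$ has second row $(0,t/\sqrt y,0)$ and determinant $t^2$. This gives the bound $t^Ay^{-3A/2}$. The same argument applies to $\Phi$, and $\Psi=\Phi\circ\iota$ then gives the bound $t^{-A}y^{-3A/2}$.
\end{proof}

\subsection{Calculation on the Spectral Side}

\begin{prop}\label{spectral}
For every $s\in\C$,
\begin{equation}\label{period}
\mathcal{M}_\Phi(s)=\int_0^\infty\!\!\int_0^\infty\!\!\int_0^1\Psi\big(n_{12}(b)a(t,y)\big)\,e(-b)\,h(y)\,t^{2s-1}\,db\dx t\,\frac{dy}{y^2}.
\end{equation}
\end{prop}

\begin{proof}
Put $F(b+iy):=\int_0^\infty\Psi(n_{12}(b)a(t,y))\,t^{2s-1}\dx t$. This function is $\Gamma_2$-invariant and even in $b$. By Lemma \ref{decay}, it is entire in $s$ and rapidly decreasing at the cusp.

Let $\phi=\phi_j$ or $E_\mu^*$, and let $\sigma$ be large. Unfolding \eqref{FW} and setting $t=y_0\sqrt y$, we get
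\[
\langle F,\phi\rangle=4\sum_{m_1,m_2\ge1}\frac{B(m_1,m_2)\lambda_\phi(m_2)}{m_1m_2^{3/2}}\int_0^\infty\!\!\int_0^\infty W_\mu(m_2y)W(m_1y_0,m_2y)\,y_0^{2s-1}y^{s-\frac32}\dx y_0\dx y.
\]
By \eqref{bump}, this is $\Lambda(s,\phi\otimes\widetilde{\Phi})$. The equality continues to all $s$.

Next let $P(\tau):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_2}\overline{h(\im\gamma\tau)}\,e(\re\gamma\tau)$, which is bounded by Lemma \ref{KL}. Unfolding $P$ shows that $\langle F,P\rangle$ is the right side of \eqref{period}. It also gives $\langle1,P\rangle=0$ and, by Lemma \ref{KL}, $\langle\phi,P\rangle=H(\mu)$. The odd cusp forms are orthogonal to $F$. Parseval's identity for the spectral decomposition \cite[Chapter 7]{Iw02} therefore gives, with absolute convergence,
\[
\langle F,P\rangle=\sum_j\frac{\langle F,\phi_j\rangle\langle\phi_j,P\rangle}{\langle\phi_j,\phi_j\rangle}+\int_{(0)}\frac{\langle F,E^*_\mu\rangle\langle E^*_\mu,P\rangle}{|\Lambda(1+2\mu)|^2}\,\frac{d\mu}{4\pi i}=\mathcal{M}_\Phi(s).\qedhere
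\]
\end{proof}

\section{Basic Identity}\label{basic}

\subsection{M\"untz's Formula}

\begin{lem}\label{muntzlem}
Let $f\in C^3(\R)$ be even, and suppose that
\begin{equation}\label{reg}
f^{(j)}(v)\ll(1+|v|)^{-5}\qquad(0\le j\le3).
\end{equation}
Then \eqref{muntz} holds, with absolute convergence.
\end{lem}

\begin{proof}
The function $\widetilde f$ is holomorphic on $0<\re w<2$. Three integrations by parts give $\widetilde f(w)\ll|w|^{-3}$ on $c\le\re w\le\frac32$. On the same strip, $\zeta(w)-(w-1)^{-1}\ll|w|$. By Mellin inversion, $\sum_{m\ne0}f(m)=2\int_{(3/2)}\zeta(w)\widetilde f(w)\frac{dw}{2\pi i}$. Move the contour to $\re w=c$. The residue at $w=1$ is $2\widetilde f(1)=\int_\R f$.
\end{proof}

\subsection{Unipotent Integration}

For $-3<\sigma<4$, we translate the period \eqref{period} along $N$ and define
\begin{equation}\label{defT}
\begin{split}
T(x,v)=T_{\Phi,s}(x,v)&:=\int_0^\infty\!\!\int_0^\infty\!\!\int_0^1\Psi\big(n(x,v,b)a(t,y)\big)\,e(-b)\,h(y)\,t^{2s-1}\,db\dx t\,\frac{dy}{y^2},\\
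f(v)=f_{\Phi,s}(v)&:=\int_0^1T(x,v)\,dx.
\end{split}
\end{equation}

\begin{prop}\label{key}
On the strip $-3<\sigma<4$, the function $f_{\Phi,s}(v)$ is holomorphic in $s$, is of class $C^3$ in $v$, and satisfies \eqref{reg} uniformly in $s$. Moreover,
\begin{equation}\label{sumint}
\sum_{m\in\Z}f_{\Phi,s}(m)=\mathcal{M}_\Phi(s),\qquad\int_\R f_{\Phi,s}(v)\,dv=f_{\widetilde{\Phi},1-s}(0).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{law}, increasing $v$ by $\delta$ multiplies $n(x,v,b)$ on the right by $n(0,\delta,0)$, and increasing $x$ by $\delta$ multiplies it by $n(\delta,0,\delta v)$. Move these factors past $a(t,y)$. We find that on functions of $n(x,v,b)a(t,y)$, the derivatives $\partial_v$ and $\partial_x$ act as the left-invariant operators
\[
\frac{t}{\sqrt y}\,E_{32}\qquad\text{and}\qquad\frac{1}{t\sqrt y}\,E_{13}+\frac vy\,E_{12}.
\]
For bounded $v$, each coefficient is $O\big((t+t^{-1})(1+y^{-1})\big)$. Lemma \ref{decay} with $A=16$ thus gives
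\[
\partial_x^i\partial_v^j\,\Psi\big(n(x,v,b)a(t,y)\big)\ll(t+t^{-1})^{-8}\,y^{-24}(1+y^{-1})^8\qquad(i+j\le8).
\]
This is integrable against $|h(y)|t^{2\sigma-1}\dx t\,dy/y^2$, because $|2\sigma-1|<7$ and $\eta>33$. Hence $T$ is holomorphic in $s$ and of class $C^8$ in $(x,v)$. For $0\le v\le1$, its derivatives of order at most $8$ are bounded uniformly in $s$.

Since $\Psi$ is left-invariant under $n(1,0,0)$, $n(0,1,0)$ and $n(0,0,1)$, the law \eqref{law} gives
\begin{equation}\label{quasi}
T(x+1,v)=T(x,v),\qquad T(x,v+m)=e(mx)\,T(x,v)\quad(m\in\Z).
\end{equation}
Therefore
\[
f^{(j)}(v+m)=\int_0^1\partial_v^jT(x,v)\,e(mx)\,dx .
\]
Take $0\le v\le1$ and $j\le3$. Five integrations by parts in $x$ prove \eqref{reg}.

The case $j=0$ says that the numbers $f(v+m)$ are the Fourier coefficients of $T(\cdot,v)$. So
\[
\sum_{m\in\Z}f(v+m)=T(0,v).
\]
At $v=0$ this is the first identity in \eqref{sumint}, by Proposition \ref{spectral}. Integrating over $0\le v\le1$ instead gives $\int_\R f=\int_0^1T(0,v)\,dv$. Finally, $\Psi=\Phi\circ\iota$, \eqref{inv} and the substitution $t\mapsto t^{-1}$ show that $T_{\Phi,s}(0,v)=T_{\widetilde{\Phi},1-s}(v,0)$. This proves the second identity.
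\end{proof}

\section{Structure of the Diagonal and the Off-diagonal}\label{structure}

It remains to compute $f(0)$ and $\widetilde f$.

\begin{lem}
For $v\in\R$ and $-3<\sigma<4$, with $\xi:=vy_0$ and $\rho:=\sqrt{1+\xi^2}$,
\begin{equation}\label{explicit}
f_{\Phi,s}(v)=2\int_0^\infty\!\!\int_0^\infty\sum_{k\ge1}\frac{B(k,1)}{k}\,W\Big(\frac{ky_0}{\rho^2},\,y\rho\Big)\cos\Big(\frac{2\pi ky_0\xi}{\rho^2}\Big)\,h(y)\,y_0^{2s-1}y^{s-\frac32}\dx y_0\dx y.
\end{equation}
In particular, $f_{\Phi,s}$ is even.
\end{lem}

\begin{proof}
Let $g=\diag(Y_0Y_1,Y_0,1)$. The left side below is smooth and $1$-periodic in $r$, and its $k$-th Fourier coefficient is $\widehat\Psi_{k,1}(g)$. By \eqref{coeff},
\begin{equation}\label{onedim}
\int_0^1\!\!\int_0^1\Psi\big(n_{12}(b)n_{13}(x)n_{23}(r)g\big)e(-b)\,db\,dx=2\sum_{k\ge1}\frac{B(k,1)}{k}\,W(kY_0,Y_1)\cos(2\pi kr).
\end{equation}
In \eqref{defT} set $t=y_0\sqrt y$, so that $a(t,y)=\diag(y_0y,y_0,1)$. We have
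\[
n_{32}(v)\diag(y_0y,y_0,1)=n_{23}\Big(\frac{y_0\xi}{\rho^2}\Big)\diag\Big(y_0y,\frac{y_0}{\rho},\rho\Big)
\begin{pmatrix}1&0&0\\0&1/\rho&-\xi/\rho\\0&\xi/\rho&1/\rho\end{pmatrix},
\]
and the last matrix is orthogonal. Apply \eqref{onedim} with $Y_0=y_0/\rho^2$, $Y_1=y\rho$ and $r=y_0\xi/\rho^2$.
\end{proof}

\subsection{The Diagonal}

\begin{prop}\label{diagonal}
For $0<\sigma<4$, we have $f_{\Phi,s}(0)=\mathcal{D}_\Phi(s)$.
\end{prop}

\begin{proof}
Both sides are holomorphic, so we may assume $\sigma>1$. Put $v=0$ in \eqref{explicit} and replace $y_0$ by $y_0/k$:
\[
f_{\Phi,s}(0)=2L(2s,\Phi)\int_0^\infty\!\!\int_0^\infty h(y)W(y_0,y)\,y_0^{2s-1}y^{s-\frac32}\dx y_0\dx y.
\]
Now insert \eqref{defh} and apply \eqref{bump}. The interchanges are justified by \eqref{Wbound} and $|W_\mu|\le W_0$.
\end{proof}

\subsection{The Off-diagonal}

With $\rho=\sqrt{1+\xi^2}$ as before, put
\begin{equation}\label{defI}
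\mathcal{I}(s_0,s):=\iiint_{(0,\infty)^3}h(y)\,y^{s-\frac32}\,W(X,y\rho)\cos(2\pi X\xi)\,X^{s_0-1}\rho^{2s_0-2}\xi^{2s-s_0}\dx X\dx y\dx\xi.
\end{equation}

\begin{lem}\label{local}
On $0<\sigma_0<2\sigma<8$, the integrals \eqref{defF} and \eqref{defI} converge absolutely, $\mathcal{I}$ is holomorphic, and $\FH(s_0,s)=16\,\mathcal{I}(s_0,s)$.
\end{lem}

\begin{proof}
Apply \eqref{Wbound} with $c_1=15$, taking $c_0<\sigma_0$ for $X\le1$ and $c_0>\sigma_0$ for $X>1$. The variables in \eqref{defI} then separate. The $X$-integral converges, and so does the $y$-integral, by Lemma \ref{KL}. The remaining integral $\int_0^\infty\xi^{2\sigma-\sigma_0}\rho^{2\sigma_0-16}\dx\xi$ converges because $2\sigma-\sigma_0>0$ and $2\sigma+\sigma_0<16$. These bounds are locally uniform, so $\mathcal{I}$ is holomorphic.

Fix $s_0$, $s$ and $\xi$, and let $\re p>0$. Insert \eqref{VT} with $z=s_0-u$ and $\re u=\epsilon$. Euler's integral for $\Gamma(u)$ gives
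\begin{multline*}
\int_0^\infty\!\!\int_0^\infty h(y)\,y^{s-\frac32}\,W(X,y\rho)\,e^{-pX}X^{s_0-1}\dx X\dx y\\
=\frac14\int_{(15)}\int_{(\epsilon)}\widetilde h\big(s-s_1-\tfrac12\big)\,G(s_0-u,s_1)\,\rho^{1-s_1}\,\Gamma(u)p^{-u}\,\frac{du}{2\pi i}\frac{ds_1}{2\pi i}.
\end{multline*}
On these contours $\widetilde h$ is bounded, $G$ decays exponentially, and $\Gamma(u)p^{-u}\ll|p|^{-\epsilon}(1+|u|)^\epsilon$ for $|\arg p|\le\pi/2$. By dominated convergence on both sides, the identity also holds at $p=\pm2\pi i\xi$. Averaging over the two signs turns $e^{-pX}$ into $\cos(2\pi X\xi)$, and $p^{-u}$ into $(2\pi\xi)^{-u}\cos(\pi u/2)$.

Multiply by $\rho^{2s_0-2}\xi^{2s-s_0}$ and integrate in $\xi$. The triple integral on the right converges absolutely, since $2\sigma-\sigma_0-\epsilon>0$ and $2\sigma+\sigma_0-\epsilon<16$. The beta integral
\[
\int_0^\infty\xi^{2s-s_0-u}(1+\xi^2)^{s_0-\frac{1+s_1}{2}}\dx\xi
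=\frac{\Gamma\big(\frac{2s-s_0-u}{2}\big)\Gamma\big(\frac{u+1-2s+s_1-s_0}{2}\big)}{2\,\Gamma\big(\frac{1+s_1}{2}-s_0\big)}
\]
shows that it is $\frac1{16}$ times \eqref{defF}.
\end{proof}

\begin{prop}\label{mellin}
For $0<\re w<2$ and $\frac12\re w<\sigma<4$,
\[
\widetilde f_{\Phi,s}(w)=\frac18\,L(2s-w,\Phi)\,\FH(2s-w,s).
\]
\end{prop}

\begin{proof}
Fix $w$ and put $s_0=2s-w$. Both sides are holomorphic in $s$, by Proposition \ref{key} and Lemma \ref{local}. We may therefore assume $2<\sigma<4$, so that $\sigma_0>2$.

Integrate \eqref{explicit} against $v^w\dx v$. In the $k$-th term, replace the variable $v$ by $\xi=vy_0$, and then $y_0$ by $X=ky_0/\rho^2$. The multiplicative measure is preserved, and
\[
k^{-1}y_0^{2s-1}v^w=k^{-s_0}X^{s_0-1}\rho^{2s_0-2}\xi^{2s-s_0}.
\]
The $k$-th term is thus $2B(k,1)k^{-s_0}\mathcal{I}(s_0,s)$. The series $L(s_0,\Phi)$ and the integral $\mathcal{I}$ converge absolutely, which justifies the termwise integration. Lemma \ref{local} completes the proof.
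\end{proof}

\section{Conclusion (Proof of Theorems \ref{main} and \ref{second})}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{second}]
By \eqref{sumint} and Proposition \ref{diagonal} for $\widetilde{\Phi}$,
\begin{equation}\label{dualdiag}
\int_\R f_{\Phi,s}(v)\,dv=\mathcal{D}_{\widetilde{\Phi}}(1-s)\qquad(-3<\sigma<1).
\end{equation}
The left side is $2\widetilde f_{\Phi,s}(1)$. For $\frac12<\sigma<1$, Proposition \ref{mellin} therefore gives
\[
\tfrac14L(2s-1,\Phi)\FH(2s-1,s)=\mathcal{D}_{\widetilde{\Phi}}(1-s).
\]
By \eqref{FE},
\[
L(2-2s,\widetilde{\Phi})=\pi^{\frac92-6s}\prod_{i=1}^3\frac{\Gamma(s-\frac12+\frac{\alpha_i}2)}{\Gamma(1-s-\frac{\alpha_i}2)}\cdot L(2s-1,\Phi).
\]
Cancelling $L(2s-1,\Phi)$ gives the stated formula. Its $\mu$-integral is holomorphic on $\sigma<1$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\frac14<\sigma<\frac34$. By Proposition \ref{key} and \eqref{explicit}, Lemma \ref{muntzlem} applies to $f=f_{\Phi,s}$ with $c=2\sigma-\frac12$. We identify the four terms of \eqref{muntz}.
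\begin{itemize}
\item The sum $\sum_mf(m)$ is $\mathcal{M}_\Phi(s)$, by \eqref{sumint}.
\item The value $f(0)$ is $\mathcal{D}_\Phi(s)$, by Proposition \ref{diagonal}.
\item The integral $\int_\R f$ is $\frac14L(2s-1,\Phi)\FH(2s-1,s)$, by \eqref{dualdiag} and Theorem \ref{second}.
\item The contour integral is the last term of \eqref{mainid}, by Proposition \ref{mellin} and the substitution $w=2s-s_0$.
\end{itemize}
This proves \eqref{mainid}.
\end{proof}

\section{Notes}\label{notes}

These remarks refer to the arXiv text of \cite{Kw24}. They are not used in the proofs.

\begin{rem}[The factor $\frac14$]
The Poincar\'e series of \cite[\S5.5]{Kw24} is summed over $SL_2(\Z)$ modulo its unipotent subgroup, so $\gamma$ and $-\gamma$ are counted separately. Its inner products with $\phi_j$ and with the Eisenstein series are then twice the values used there. Restoring this factor turns each $\frac12$ in \cite[Theorem 1.1]{Kw24} into $\frac14$.

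The Kuznetsov formula provides a check. With the weights $H(\mu_j)/\langle\phi_j,\phi_j\rangle$, its diagonal term for the full spectrum is $\int_{(0)}H(\mu)|\Gamma(\mu)|^{-2}\frac{d\mu}{4\pi i}$. The even spectrum carries half of this, in agreement with the constant in $\mathcal{D}_\Phi(s)$.
\end{rem}

\begin{rem}[The power of $\pi$]
The product $G(s_0-u,s_1)\pi^{-u}$ in \eqref{defF} contains the factor $\pi^{-s_0-s_1}$. When the transform is rewritten in \cite[\S9.3]{Kw24}, only $\pi^{-s_1}$ is kept. At $s_0=2s-1$ the missing factor is $\pi^{1-2s}$, which is exactly the ratio of the formula in Theorem \ref{second} to that in \cite[Theorem 1.2]{Kw24}. The power of $\pi$ obtained here agrees with the second main term in \cite[Theorem 1.1]{KwIII}.
\end{rem}

\end{document}
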